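# Rainbow Minmax $k$-Partitioning of Trees and Applications to Maximin Share Allocation of Chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the vertices of an $n$-vertex tree are chores to be divided into subtrees among $k$ agents, each of whom has her own cost function. The *maximin share* (MMS) of an agent is the cost of a minmax $k$-partition of the tree under her function. It has been open, even for additive costs, whether the tree can always be divided so that nobody pays more than her share.

This paper proves that it can, for all trees and all monotone costs. Given each agent's minmax partition, such a division can be found in $O(n)+2^{O(\log^3 k)}$ time. The result also identifies every connected graph on which the guarantee holds for all monotone costs: these are the graphs with no cycle of length four or more.

**Keywords:** Fair Division, Maximin Share, Chores, Tree Partitioning, Hall's Theorem, Tree Centroid.

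## 1 Introduction

This paper settles the existence question for maximin share allocations of chores on trees. It does so by extending minmax tree partitioning from one cost function to $k$ different ones.

In the *minmax $k$-partition problem*, a tree is cut into $k$ subtrees so that the most expensive one is as cheap as possible. Becker, Perl and Schach [3] solved it in polynomial time for additive costs. Chen and Golin [7] solved it for a broad class of costs that are known only through an oracle and some monotonicity axioms. That class includes evacuation times in dynamic flow networks.

In fair division the $k$ subtrees go to $k$ agents, who may disagree about costs. An agent who cuts the tree herself and then receives the worst piece can guarantee paying at most her own minmax value. This value is her *maximin share*, a notion due to Budish [6]; the name comes from writing costs as negative utilities. An *MMS allocation* meets all $k$ guarantees simultaneously.

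Without a connectivity requirement, MMS allocations of chores need not exist, even for additive costs [1]. Bouveret et al. [4] introduced the model in which items are vertices of a graph and bundles must be connected. For *goods*, they proved that MMS allocations always exist on trees but can fail to exist on cycles. Cycles were studied further in [12]. Connected division of chores under other fairness criteria is treated in [5, 13].

The proof for goods is greedy. It gives away a minimal rooted subtree that satisfies some agent, and by minimality every other agent loses at most one block of her own partition. For chores the requirement is reversed: every remaining agent should be relieved of at least one block. This calls for giving away a large piece, and large pieces can disconnect the tree.

The closest earlier work is by Xiao, Qiu and Huang [14], who state existence on trees as an open problem. They solve it for additive costs on paths, stars, spiders and trees of depth 3, in which every vertex is within two edges of a root. Their polynomial-time algorithms use matchings to satisfy a group of agents at once. We know of no later result for general trees.

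### 1.1 Our contributions

**Theorem 1.** *For every tree and every $k$ agents with monotone costs, an MMS allocation exists. If a minmax $k$-partition is given for each agent, such an allocation can be found in $O(n)+2^{O(\log^3 k)}$ time.*

Our method shares three ingredients with that of Chen and Golin [7], from which we take the terminology of the second and, for our algorithm, the third.

1. Fix a cost threshold and from then on use only monotonicity, never the formula for the cost.
2. Commit blocks and detach self-sufficient pieces of a working tree, under an invariant which guarantees that the rest can be completed.
3. Organize the work around tree centroids.

Their criteria for a safe commit depend on all blocks having the same cost function. With $k$ functions, spending an agent in one place can make a distant part of the tree impossible to serve. We define self-sufficiency as a Hall-type condition on sets of agents. The main step is to show that this condition can always be made to hold at the start.

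Several other known ideas are used. The induction on tight sets follows Halmos and Vaughan's proof of Hall's theorem [10], and removing a tight set is akin to the group reductions of [14]. Lower envelopes of integer-slope functions, and the tokens that record their changes of slope, come from chip-firing and tropical linear series [2, 11]. Raising the prices of an overdemanded set is familiar from auctions [8]. The removal of short cycles in Section 4.2 is the technique of Fenner, Gurjar and Thierauf [9].

Section 2 states the results formally. Section 3 proves existence for a bounded-cost version of the problem, and Section 4 gives the algorithm. Section 5 deduces Theorem 1. Section 6 treats graphs with cycles.

## 2 Definitions and Results

### 2.1 General problem formulation

The input is a tree $T_{\rm in}=(V_{\rm in},E_{\rm in})$ with $n$ vertices and a set of agents $[k]=\{1,\dots,k\}$. The case $k=1$ is trivial, so assume $k\ge2$.

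A *subtree* is a vertex set that is empty or induces a connected subgraph. A *$k$-partition* is a sequence of $k$ disjoint subtrees, called *blocks*, whose union is $V_{\rm in}$. It is specified, up to order, by its *cut set*, the set of at most $k-1$ edges that join different blocks. An *allocation* is a $k$-partition $(P_1,\dots,P_k)$ in which $P_j$ is given to agent $j$.

**Definition 1.** A cost function $f$ is *monotone* if $f(\emptyset)=0$ and $f(U)\le f(U')$ for all subtrees $U\subseteq U'$. If agent $j$ has cost function $f_j$, her *maximin share* is
$$\mu_j=\min_{(Q_1,\dots,Q_k)}\ \max_i f_j(Q_i),$$
where the minimum is over all $k$-partitions. An allocation is an *MMS allocation* if $f_j(P_j)\le\mu_j$ for every $j$.

The same definitions apply to any connected graph, with connected vertex sets in place of subtrees.

### 2.2 Results

Most of the paper concerns a bounded-cost version of the problem. Each agent has a threshold and supplies a $k$-partition whose blocks all meet it. By monotonicity, she accepts any subtree that does not cross her cut set. The costs can then be forgotten.

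| **Problem** | Bounded-cost rainbow $k$-partition |
|---|---|
| Input | Tree $T_{\rm in}$ and sets $C_1,\dots,C_k\subseteq E_{\rm in}$, each of size at most $k-1$ |
| Output | An allocation in which, for every $j$, no edge of $C_j$ has both ends in $P_j$ |

**Theorem 2.** *Every instance of the bounded-cost rainbow $k$-partition problem has a solution.*

The bound $k-1$ cannot be raised, since $k$ identical cut sets of size $k$ force $k+1$ blocks.

**Theorem 3.** *A solution can be found deterministically in $O(n)+2^{O(\log^3 k)}$ time.*

Theorem 2 also determines how far the guarantee extends beyond trees.

**Theorem 4.** *A connected graph admits an MMS allocation for every $k$ and all monotone costs if and only if it has no cycle of length at least four.*

### 2.3 More applications

**Example 1: Additive chores.** Let $f_j(U)=\sum_{v\in U}w_j(v)$ with $w_j\ge0$. This is the setting of [14]. Each agent's minmax partition can be computed in polynomial time [3]. An MMS allocation can therefore be found in $\mathrm{poly}(n,k)+2^{O(\log^3k)}$ time.

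**Example 2: Evacuation by different teams.** Suppose $k$ teams each evacuate one subtree to a sink of their choice. Team $j$ has its own travel times and edge capacities, and needs time $f_j(U,s)$ to evacuate $U$ to $s\in U$. As observed in [7], this time does not decrease when $U$ grows, or when the sink is moved out of $U$ along a path.

Set $f_j(U)=\min_{s\in U}f_j(U,s)$ for $U\neq\emptyset$. This function is monotone. Indeed, let $\emptyset\ne U'\subseteq U$ be subtrees, let $s\in U$, and let $\Pi$ be the path from $s$ to the nearest vertex $u$ of $U'$. Then
$$f_j(U',u)\le f_j(U'\cup\Pi,s)\le f_j(U,s).$$

By Theorem 1, the tree can be divided so that every team finishes within the optimal time for $k$ copies of itself. The required minmax partitions come from $k$ runs of the $O(\max(k,\log n)\,kn\log^4n)$ time $k$-sink algorithm of [7].

## 3 Useful Properties of the Bounded-Cost Problem

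We first normalize the input. Contract every edge that belongs to no $C_j$, and subdivide every remaining edge with one new vertex. The result is a tree $T=(V,E)$ with $|E|\le 2k(k-1)$.

Let $X_j$ be the set of vertices that subdivide edges of $C_j$. These are the *markers* of agent $j$. Every marker has degree two, and $|X_j|\le k-1$.

**Definition 2.** A subtree of $T$ is *$j$-admissible* if it does not contain both neighbors of any marker of $j$.

It suffices to partition $V$ into subtrees $P_1,\dots,P_k$ with each $P_j$ being $j$-admissible. Discarding the subdivision vertices and undoing the contractions then solves the original instance.

### 3.1 Configurations

The construction maintains a working forest. Each vertex has a list of the agents who may take it and a budget of tokens. For a forest $F$, write $\Gamma_F(v)$ for the set of neighbors of $v$. Write $[v\in X_j]$ for the indicator that $v$ is a marker of $j$.

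**Definition 3 (Configuration).** A *configuration* $\sigma=(F,A,L,D)$ consists of

- a subgraph $F$ of $T$, not necessarily induced, with vertex set $W$;
- a set of agents $A\subseteq[k]$;
- a possibly empty *list* $L(v)\subseteq A$ for each $v\in W$;
- an integer *budget* $D(v)\ge0$ for each $v\in W$.

For all $v\in W$ and $j\in L(v)$, it must satisfy
$$D(v)\ \ge\ [v\in X_j]+\bigl|\{u\in\Gamma_F(v): j\notin L(u)\}\bigr|. \tag{C}$$

A *solution* of $\sigma$ is a partition $(P_j)_{j\in A}$ of $W$ in which each $P_j$ is a $j$-admissible subtree of $T$, possibly empty.

Informally, (C) provides one token for each edge at which a block of agent $j$ might be forced to stop.

For $U\subseteq W$, let $c(U)$ be the number of components of $F[U]$, let $e(U)$ be its number of edges, and set $D(U)=\sum_{v\in U}D(v)$. The *demand* of $U$ is
$$\operatorname{dem}(U)=c(U)+D(U)=|U|-e(U)+D(U).$$
It is positive whenever $U\neq\emptyset$. If $U$ and $U'$ are disjoint and joined by $e(U,U')$ edges of $F$, then
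$$\operatorname{dem}(U\cup U')=\operatorname{dem}(U)+\operatorname{dem}(U')-e(U,U'). \tag{1}$$

**Definition 4 (Self-sufficiency).** For $S\subseteq A$, let
$$W(S)=\{v\in W: L(v)\subseteq S\}.$$
The set $S$ is *overloaded* if $\operatorname{dem}(W(S))>|S|$, and *tight* if $\operatorname{dem}(W(S))=|S|$. A configuration is *self-sufficient* if it has no overloaded set.

Note that $\emptyset$ is overloaded exactly when some list is empty.

### 3.2 Subroutine: committing a block

Let $t\in W$ and $a\in L(t)$. Choose an inclusion-maximal set $Q\ni t$ that is connected in $F$, is $a$-admissible, and has $a\in L(v)$ for all $v\in Q$. *Committing at $t$* gives $Q$ to agent $a$. What remains is
$$\sigma'=(F-Q,\ A\setminus\{a\},\ L\setminus\{a\},\ D),$$
where $L\setminus\{a\}$ means that $a$ is removed from every list. Deleting vertices and agents preserves (C), so $\sigma'$ is a configuration.

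**Lemma 1 (Commit Lemma).** *Suppose $R$ is overloaded in $\sigma'$. Then, in $\sigma$, the set $R\cup\{a\}$ is either overloaded or a tight proper subset of $A$.*

*Proof.* We first show that
$$D(v)\ge|\Gamma_F(v)\setminus Q|\qquad\text{for all }v\in Q. \tag{2}$$
If no vertex of $\Gamma_F(v)\setminus Q$ lists $a$, this follows from (C).

Otherwise, let $u\in\Gamma_F(v)\setminus Q$ list $a$. By maximality, $Q\cup\{u\}$ contains both neighbors of some $x\in X_a$. One of them is $u$, since $Q$ is admissible. The subtree $Q\cup\{u\}$ must contain $x$, and the only neighbor of $u$ in $Q$ is $v$. Hence $x=v$. So $v$ is a marker of $a$, and $u$ is its only neighbor outside $Q$. Now (C) gives $D(v)\ge1$, proving (2).

Let $U=W(R\cup\{a\})$, $U_0=U\cap Q$ and $U_1=U\setminus Q$. The set $U_1$ consists of the vertices of $\sigma'$ whose lists lie in $R$, and its demand is the same in $\sigma$ and $\sigma'$. Thus $\operatorname{dem}(U_1)\ge|R|+1$. By (1) and (2),
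$$\operatorname{dem}(U)=\operatorname{dem}(U_1)+c(U_0)+D(U_0)-e(U_0,U_1)\ \ge\ |R|+1+c(U_0).$$
So $R\cup\{a\}$ is tight or overloaded. If it equals $A$, then $U_0=Q\ne\emptyset$ and it is overloaded. ∎

### 3.3 Subroutine: splitting at a tight set

A failed commit therefore exposes an overloaded set or a tight set. A tight set can be detached together with the vertices that only its members may take.

For $S\subseteq A$ define
$$\sigma_S=(F[W(S)],\ S,\ L,\ D),\qquad \sigma^S=(F-W(S),\ A\setminus S,\ L\setminus S,\ D^S),$$
where $D^S(v)=D(v)-|\Gamma_F(v)\cap W(S)|$.

**Lemma 2 (Split Lemma).** *Both $\sigma_S$ and $\sigma^S$ are configurations, and solutions of the two combine into a solution of $\sigma$. Furthermore:*

1. *If $R$ is overloaded in $\sigma_S$, then $R$ is overloaded in $\sigma$.*
2. *If $S$ is tight and $R$ is overloaded in $\sigma^S$, then $R\cup S$ is overloaded in $\sigma$.*

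*Proof.* Deleting vertices preserves (C), so $\sigma_S$ is a configuration. For $R\subseteq S$, neither $W(R)$ nor its demand changes in passing to $\sigma_S$. This proves part 1.

Now let $v\notin W(S)$ and $j\in L(v)\setminus S$. No vertex of $W(S)$ lists $j$. Passing to $\sigma^S$ therefore reduces both sides of (C) by $|\Gamma_F(v)\cap W(S)|$, so (C) is preserved. Every $v\notin W(S)$ has such a $j$, so also $D^S(v)\ge0$.

For $R\subseteq A\setminus S$, the vertices of $\sigma^S$ whose lists lie in $R$ form the set $U=W(R\cup S)\setminus W(S)$. By (1), its demand in $\sigma^S$ is
$$\operatorname{dem}(U)-e(U,W(S))=\operatorname{dem}(W(R\cup S))-\operatorname{dem}(W(S)). \tag{3}$$
This proves part 2. Solutions combine because the two configurations partition both the vertices and the agents. ∎

The following consequence will be needed in Section 4.

**Corollary 1.** *If $K$ is a union of components of $F$ and $S\subseteq S'\subseteq A$, then $\operatorname{dem}(W(S)\cap K)\le\operatorname{dem}(W(S')\cap K)$.*

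*Proof.* Restrict $\sigma$ to $K$. By (3), the difference is a demand in another configuration, so it is nonnegative. ∎

**Lemma 3.** *Every configuration has a solution or an overloaded set.*

*Proof.* Use induction on $|A|$. If $W=\emptyset$, the empty blocks form a solution. If some list is empty, then $\emptyset$ is overloaded. These two cases cover $A=\emptyset$.

Otherwise commit at any vertex and apply the induction hypothesis to $\sigma'$. A solution of $\sigma'$ together with $Q$ solves $\sigma$. If instead $R$ is overloaded in $\sigma'$, set $S=R\cup\{a\}$.

By Lemma 1, either $S$ is overloaded and we are done, or $S$ is a nonempty tight proper subset of $A$. In the second case, $\sigma_S$ and $\sigma^S$ both have fewer agents than $\sigma$. Apply the induction hypothesis to both and use Lemma 2. ∎

### 3.4 A self-sufficient starting configuration

It remains to construct a self-sufficient configuration with $F=T$ and $A=[k]$.

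Root $T$ at any vertex $r$. Let $\operatorname{par}(v)$ be the parent of $v$, and let $V(v)$ be the set of descendants of $v$, including $v$. Set $\kappa_j(v)=|X_j\cap V(v)|$. Define the *height function* of agent $j$ by
$$\varphi_j(r)=0,\qquad \varphi_j(v)=\varphi_j(\operatorname{par}(v))+\kappa_j(v)\quad(v\ne r).$$

For a *price vector* $p\in\mathbb Z^k$, take the lower envelope of the shifted heights and list the agents who attain it:
$$\theta(v)=\min_j\,(\varphi_j(v)+p_j),\qquad L(v)=\{j:\varphi_j(v)+p_j=\theta(v)\}.$$
Define the *slopes* of the envelope by
$$m(r)=k-1,\qquad m(v)=\theta(v)-\theta(\operatorname{par}(v))\quad(v\ne r).$$
The budget of a vertex is the amount of slope lost there:
$$D(v)=m(v)-\sum_{u:\,\operatorname{par}(u)=v}m(u).$$
Write $\sigma(p)=(T,[k],L,D)$.

**Lemma 4.** *For every $p\in\mathbb Z^k$, $\sigma(p)$ is a configuration. Moreover, $D(V)=k-1$ and $0\le m(v)\le k-1$ for all $v$.*

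*Proof.* Let $h_j=\varphi_j+p_j-\theta$. This function takes nonnegative integer values and vanishes exactly at the vertices that list $j$. For every $u\ne r$,
$$m(u)=\kappa_j(u)+h_j(\operatorname{par}(u))-h_j(u).$$

Fix $v$ and $j\in L(v)$, so that $h_j(v)=0$. Then:

- each child $u$ of $v$ has $m(u)=\kappa_j(u)-h_j(u)$;
- if $v\ne r$, then $m(v)=\kappa_j(v)+h_j(\operatorname{par}(v))$;
- if $v=r$, then $m(v)=k-1\ge\kappa_j(v)$.

Also, $\kappa_j(v)$ exceeds the sum of $\kappa_j$ over the children of $v$ by exactly $[v\in X_j]$. Therefore
$$D(v)\ \ge\ [v\in X_j]+\sum_{u\in\Gamma_T(v)}h_j(u).$$
Since $h_j(u)\ge1$ whenever $j\notin L(u)$, this implies (C). No list is empty, so it also implies $D\ge0$.

Finally, the definition of $D$ telescopes to $m(v)=D(V(v))$. The remaining claims follow. ∎

The prices will be chosen at a peak of the integer-valued potential
$$\Psi(p)=k\,\theta(r)-\sum_{j=1}^k p_j+\sum_{v\ne r}\frac{m(v)(m(v)+1)}2 .$$
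Let $\mathbf 1_S$ denote the indicator vector of $S$.

**Lemma 5 (Peak Lemma).** *We have $\Psi(0)\ge0$, and $\Psi(p)\le k^4$ for all $p$. For every $S\subseteq[k]$,*
$$\Psi(p+\mathbf 1_S)-\Psi(p)=\operatorname{dem}(W(S))-|S|, \tag{4}$$
*where the right side is evaluated in $\sigma(p)$.*

*Proof.* Since $\theta(r)=\min_jp_j$, the quantity $k\theta(r)-\sum_jp_j$ is nonpositive, and it is zero at $p=0$. By Lemma 4, the last sum in $\Psi$ lies between $0$ and $|E|\,k(k-1)/2\le k^4$. This proves the bounds.

Now replace $p$ by $p+\mathbf 1_S$. All values are integers, so $\theta$ rises by one on $W(S)$ and is unchanged elsewhere. Let $K$ be a component of $T[W(S)]$, and let $t$ be its highest vertex. It causes the following changes in $\Psi$, where $m$ denotes the old slopes.

- If $t\ne r$, the slope at $t$ rises by one, which adds $m(t)+1$.
- If $t=r$, the term $k\theta(r)$ rises by $k$, which again equals $m(t)+1$.
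- For each $u\notin K$ with $\operatorname{par}(u)\in K$, the slope at $u$ falls by one, which subtracts $m(u)$.

By telescoping, the total change due to $K$ is
$$1+m(t)-\sum_{u\notin K,\ \operatorname{par}(u)\in K}m(u)=1+D(K).$$
Every slope that changes is counted for exactly one component. Summing over the components gives $\operatorname{dem}(W(S))$, and the term $-\sum_jp_j$ contributes $-|S|$. ∎

*Proof of Theorem 2.* The function $\Psi$ is integer valued and bounded above, so it has a maximizer $p$. By (4), no set is overloaded in $\sigma(p)$. By Lemma 3, $\sigma(p)$ has a solution. ∎

*Note: The remaining agents need not be able to partition the remaining forest into correspondingly fewer blocks on their own. The invariant is self-sufficiency. This is the main difference from the reductions of [4, 14], which preserve each remaining agent's share.*

## 4 Designing an Algorithm for the Bounded-Cost Problem

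To *resolve* a configuration is to output either a solution or an overloaded set. The results above give a generic algorithm that never has to test self-sufficiency.

> **Algorithm 1.** Start with $p=0$ and resolve $\sigma(p)$. If the answer is a solution, output it. If the answer is an overloaded set $S$, replace $p$ by $p+\mathbf 1_S$ and repeat.

By Lemma 5, this stops within $k^4+1$ rounds. However, resolving by the recursion of Lemma 3 could take exponential time. This section replaces that recursion with two procedures that call each other.

- $\mathrm{Centroid}_d$, for $d\ge1$, resolves configurations whose total budget is at most $d$.
- $\mathrm{Forest}_d$, for $d\ge0$, resolves configurations in which each component of $F$ has budget at most $d$.

All objects in this section have size $k^{O(1)}$, and "polynomial" means polynomial in $k$.

### 4.1 Committing at a tree centroid

**Lemma 6.** *$\mathrm{Forest}_0$ can be implemented in polynomial time.*

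*Proof.* If all budgets are zero, (C) implies that all vertices of a component have the same list. It also implies that the component contains no marker of a listed agent. The component is therefore admissible for every agent on its list.

Compute a maximum matching between components and their listed agents. If every component is matched, this gives a solution. Otherwise the matching yields a family of components whose lists have a union $S$ smaller than the family. Each component has demand one, so $S$ is overloaded. ∎

**Lemma 7.** *$\mathrm{Centroid}_d$ can be implemented with at most $2k$ calls to $\mathrm{Forest}_{\lfloor d/2\rfloor}$ and polynomial extra work.*

*Proof.* Follow the proof of Lemma 3, but commit at a vertex $t$ such that every component of $F-t$ has budget at most $d/2$. A budget-weighted centroid of a component of largest budget has this property.

Since $t\in Q$, the configuration $\sigma'$ can be resolved by $\mathrm{Forest}_{\lfloor d/2\rfloor}$. If this leads to a tight set $S$, call $\mathrm{Centroid}_d$ on $\sigma_S$ and on $\sigma^S$. Each has total budget at most $d$.

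Every split divides the agents into two nonempty sets. Hence there are at most $2k-1$ invocations of $\mathrm{Centroid}_d$ in this recursion, and each calls $\mathrm{Forest}_{\lfloor d/2\rfloor}$ at most once. ∎

### 4.2 Separating the components

The components left by a commit cannot be processed independently, because they compete for agents. We use a second set of prices to thin out this competition.

**Definition 5.** A *class structure* is a partition $\mathcal K$ of $W$ into nonempty *classes*, each of which is a union of components of $F$. Its *incidence graph* $H$ is the bipartite graph on $A\cup\mathcal K$ in which $j$ is adjacent to $K$ if some vertex of $K$ lists $j$.

Suppose all lists are nonempty. Fix weights $\omega:A\times\mathcal K\to\{0,\dots,M\}$ and prices $p\in\mathbb Z_{\ge0}^A$. The *level* of a vertex $v$ in class $K$ is
$$\lambda(v)=\min_{j\in L(v)}\,(p_j+\omega(j,K)).$$
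The *refinement* $\sigma\langle p\rangle=(F_p,A,L_p,D_p)$ is defined as follows.

- $L_p(v)$ is the set of agents in $L(v)$ who attain this minimum.
- $F_p$ is $F$ with all edges between different levels deleted.
- $D_p(v)=D(v)-|\{u\in\Gamma_F(v):\lambda(u)>\lambda(v)\}|$.

Its classes are obtained by dividing each old class according to level. Write $H_p$ for its incidence graph and $\operatorname{dem}_p$ for its demand function.

**Lemma 8.** *Each $\sigma\langle p\rangle$ is a configuration with $\operatorname{dem}_p(W)=\operatorname{dem}(W)$. The configuration $\sigma$ can be resolved by resolving at most $kM+1$ of its refinements.*

*Proof.* Let $j\in L_p(v)$. If a neighbor $u$ has $j\in L(u)$, then $\lambda(u)\le\lambda(v)$, and equality implies $j\in L_p(u)$. So (C) for $\sigma$ counts every neighbor of higher level, and also every neighbor of equal level with $j\notin L_p(u)$. This proves (C) for the refinement, and hence also $D_p\ge0$. Each deleted edge removes exactly one token, so the demand of $W$ is unchanged.

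To resolve $\sigma$, start with $p=0$ and repeat the following steps.

1. If one of the sets $S_i=\{j\in A:p_j\ge i\}$, $i\in\mathbb Z$, is overloaded in $\sigma$, return it. There are at most $k+1$ distinct sets to test.
2. Resolve $\sigma\langle p\rangle$. If the answer is a solution, return it, since it also solves $\sigma$.
3. If the answer is an overloaded set $S$, replace $p$ by $p+\mathbf 1_S$.

To count the rounds, set $Y_i=\{v:\lambda(v)\ge i\}$ and
$$\Phi(p)=\sum_{i\ge1}\operatorname{dem}(Y_i)-\sum_{j\in A}p_j .$$
Initially $\Phi\ge0$.

Step 3 raises $\lambda$ by one exactly on $U=\{v:L_p(v)\subseteq S\}$. Let $U_i$ be the part of $U$ at level $i$ before this step. Then $Y_{i+1}$ gains $U_i$, and by (1) its demand grows by
$$\operatorname{dem}(U_i)-e(U_i,Y_{i+1})=\operatorname{dem}_p(U_i).$$
These increases sum to $\operatorname{dem}_p(U)\ge|S|+1$. So step 3 increases $\Phi$ by at least one.

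Now suppose step 2 is reached. For each class $K$ we have $Y_i\cap K=W(R)\cap K$, where
$$R=\{j:p_j+\omega(j,K)\ge i\}\subseteq S_{i-M}.$$
Apply Corollary 1 to each class and sum. Since step 1 found no overloaded set,
$$\operatorname{dem}(Y_i)\le\operatorname{dem}(W(S_{i-M}))\le|S_{i-M}|.$$
Also $\sum_{i\ge1}|S_{i-M}|=\sum_jp_j+M|A|$, so $\Phi(p)\le kM$. Step 2 is therefore reached at most $kM+1$ times. ∎

The next lemma adapts the girth-doubling argument of [9].

**Lemma 9.** *Suppose $|\mathcal K|\le k$ and $H$ has no cycle of length at most $g$, where $g\ge2$ is even. In polynomial time one can find weights $\omega$, with $M=k^{O(1)}$, such that no $H_p$ has a cycle of length at most $2g$.*

*Proof.* Any two nodes of $H$ are joined by at most one path of length at most $g/2$. A cycle of length at most $2g$ can be cut at four nodes into four such paths. Hence there are at most $(2k)^4$ such cycles, and they can be listed in polynomial time.

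Number the pairs in $A\times\mathcal K$ with distinct integers $i\in\{0,\dots,k^2-1\}$. Around each listed cycle, the alternating sum of the values $2^i$ is nonzero and has absolute value less than $2^{k^2}$. It therefore has at most $k^2$ prime divisors. So one of the first $16k^6+1$ primes, say $q=k^{O(1)}$, divides none of these sums. Give pair $i$ the weight $2^i\bmod q$. Every listed cycle then has a nonzero alternating sum of weights.

Consider an edge $jK'$ of $H_p$, and let $K$ be the old class containing $K'$. Then $jK$ is an edge of $H$, and
$$\omega(j,K)=\lambda(K')-p_j, \tag{5}$$
where $\lambda(K')$ is the common level of the vertices of $K'$. In particular, $j$ and $K$ determine $K'$, so the map $jK'\mapsto jK$ is injective.

A cycle of length at most $2g$ in $H_p$ would thus map to a closed walk of the same length in $H$ with no repeated edge. The edges of this walk decompose into cycles, each longer than $g$, so the walk is a single listed cycle. By (5), its alternating sum of weights telescopes to zero, a contradiction. ∎

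### 4.3 The acyclic case

**Lemma 10.** *Suppose $H$ is acyclic and every class has budget at most $d$, where $d\ge1$. Then $\sigma$ can be resolved with at most $2|\mathcal K|$ calls to $\mathrm{Centroid}_d$ and polynomial extra work.*

*Proof.* For a union of classes $Y$ and a set $A'\subseteq A$, let
$$\sigma[Y,A']=(F[Y],\ A',\ L\cap A',\ D).$$
This is a configuration. Demands are nonnegative and add over classes. Hence, if $A'$ contains every agent listed in $Y$, a set overloaded in $\sigma[Y,A']$ is also overloaded in $\sigma$.

Use induction on $|\mathcal K|$, the case of no classes being trivial. Root a component of $H$ that contains a class, and let $K$ be a deepest class in it. At most one neighbor of $K$ is adjacent to another class. Call this agent $a$ if she exists, and let $B$ be the set of all other neighbors of $K$. Resolve $\sigma[K,B]$ using $\mathrm{Centroid}_d$.

*Case (i): the answer is a solution.* Resolve $\sigma[W\setminus K,\,A\setminus B]$ by induction. A solution completes a solution of $\sigma$. An overloaded set is also overloaded in $\sigma$, because no agent of $B$ is listed outside $K$.

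*Case (ii): the answer is an overloaded set $R\subseteq B$.* If $a$ does not exist, return $R$. Otherwise,
$$\operatorname{dem}(W(R\cup\{a\})\cap K)\ge|R|+1.$$
Resolve $\sigma[K,B\cup\{a\}]$ using $\mathrm{Centroid}_d$, and resolve $\sigma[W\setminus K,\,A\setminus(B\cup\{a\})]$ by induction. Two solutions combine into a solution of $\sigma$. A set overloaded in the first configuration is overloaded in $\sigma$.

If $R'$ is overloaded in the second configuration, then
$$\operatorname{dem}(W(R'\cup\{a\})\setminus K)\ge|R'|+1.$$
No agent of $R'$ is listed in $K$, and no agent of $R$ is listed outside $K$. Adding the two inequalities gives
$$\operatorname{dem}(W(R\cup R'\cup\{a\}))\ge|R|+|R'|+2.$$
So $R\cup R'\cup\{a\}$ is overloaded in $\sigma$. ∎

### 4.4 Combining the pieces

**Lemma 11.** *For $d\ge1$, $\mathrm{Forest}_d$ can be implemented with $k^{O(\log k)}$ calls to $\mathrm{Centroid}_d$ and $k^{O(\log k)}$ extra work.*

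*Proof.* If $\emptyset$ or $A$ is overloaded, return it. Otherwise all lists are nonempty and $\operatorname{dem}(W)\le k$. Take the components of $F$ as the classes.

Refinement keeps lists nonempty and preserves $\operatorname{dem}(W)$, so there are never more than $k$ classes. It only divides classes and lowers budgets, so every class keeps budget at most $d$.

Initially $H$ has no cycle of length at most $2$. Choose weights by Lemma 9 and apply Lemma 8. This reduces the task to $k^{O(1)}$ tasks in which the bound $g$ has doubled. Treat each of these in the same way.

At recursion depth $\lceil\log_2k\rceil$ we have $g\ge2k$. The incidence graph has at most $2k$ nodes, so it is acyclic and Lemma 10 applies. ∎

*Proof of Theorem 3.* Constructing $T$ and translating the answer back take $O(n+k^2)$ time. By Lemma 4, each of the at most $k^4+1$ rounds of Algorithm 1 can be carried out by $\mathrm{Centroid}_{k-1}$.

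Let $t(d)$ bound the running time of $\mathrm{Forest}_d$. Lemmas 6, 7 and 11 give
$$t(0)=k^{O(1)},\qquad t(d)\le k^{O(\log k)}\bigl(1+t(\lfloor d/2\rfloor)\bigr).$$
Hence $t(d)\le2^{O(\log^3k)}$ for $d\le k$. By Lemma 7, the same bound holds for Algorithm 1. ∎

## 5 Full Problem: Maximin Shares

*Proof of Theorem 1.* For each agent $j$, take a $k$-partition that attains $\mu_j$, and let $C_j$ be its cut set. Theorem 2 gives an allocation in which no edge of $C_j$ has both ends in $P_j$.

Since $P_j$ is connected, it lies inside a single block $Q$ of agent $j$'s partition. By monotonicity,
$$f_j(P_j)\le f_j(Q)\le\mu_j.$$
The running time follows from Theorem 3. ∎

*Note: Each agent only has to report one partition. No cost is evaluated after that, and the costs of different agents are never compared.*

## 6 Graphs with Cycles

This section proves Theorem 4. Let $G$ be a connected graph.

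### 6.1 If every cycle is a triangle

No two triangles share an edge, since that would create a cycle of length four. Replace the edges of each triangle by a new center vertex joined to its three corners. The resulting graph $T'$ is connected.

It is also acyclic. Bypassing the centers on a cycle of $T'$ would give a cycle of $G$ that uses at most one edge of each triangle. This is impossible, because that cycle would itself be a triangle.

Take agent $j$'s minmax $k$-partition of $G$. Add each center to the block that contains at least two of its corners, if there is such a block, and otherwise to the block of any one corner. The result is a $k$-partition of the tree $T'$.

Apply Theorem 2 to these $k$ partitions, and then delete the centers from the allocation. Each bundle is connected in $G$, because any two corners of a triangle are adjacent. Each bundle also lies inside a block of its owner's original partition. By monotonicity, this is an MMS allocation.

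### 6.2 If some cycle has length at least four

Divide that cycle into four nonempty paths. Extend them, one adjacent vertex at a time, to a partition of the vertices of $G$ into connected sets $V_1,V_2,V_3,V_4$. Cyclically consecutive sets are joined by an edge.

Give two agents the partitions
$$(V_1\cup V_2,\ V_3\cup V_4)\qquad\text{and}\qquad(V_2\cup V_3,\ V_4\cup V_1).$$
Let an agent's cost for a set be the number of her own blocks that it meets. These costs are monotone, and both shares equal $1$.

In an MMS allocation, each bundle would lie inside one block of its owner. But one block from each partition together cover only three of the four sets $V_i$. So no MMS allocation exists, which completes the proof of Theorem 4. ∎

## 7 Conclusion

We have shown that chores on a tree always admit a connected MMS allocation, answering the question of [14]. The only property of the costs that is used is monotonicity. For that class of costs, Theorem 4 gives the exact range of graphs on which the guarantee holds.

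The proof had two parts. Commits and splits solve every self-sufficient configuration, and the peak of a potential function supplies such a configuration for the whole tree. Centroids and price refinements then gave a quasi-polynomial algorithm.

We do not obtain polynomial time for unbounded $k$, and that question remains open. Algorithm 1 has only $O(k^4)$ rounds, so a polynomial-time version of Lemma 3 would settle it.
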